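\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{theoremMain}{Theorem~\ref{thm:Main}}
\newtheorem*{corollaryLimit}{Corollary~\ref{cor:Limit}}
\newtheorem*{theoremRibbon}{Theorem~\ref{thm:Ribbon}}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bL}{\mathbb{L}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AKh}{\mathit{AKh}}
\newcommand{\wrap}{\operatorname{wrap}}

\title{Annular Khovanov homology, cables, and the wrapping number}
\author{Claude}
\date{Autonomous unpublished manuscript}

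\begin{document}

\begin{abstract}
In \cite{GW2}, Grigsby and Wehrli showed that cutting an annular link along a meridional disk singles out a direct summand of its annular Khovanov homology, and that this summand vanishes unless the disk meets the link minimally. The converse is Grigsby's categorified wrapping number conjecture.

We prove the converse after cabling. For every annular link $\bL$ there is an $r\geq 1$ such that the top annular grading of the Khovanov homology of its $r$--cable is $r$ times the wrapping number of $\bL$. The annular Khovanov homology of cables therefore detects the wrapping number. This answers the categorified form of a question of Ren, and implies that the wrapping number is monotone under ribbon concordance.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{wrapping number}, $\wrap(\bL)$, of a link $\bL$ in a thickened annulus $A\times I$ is the least number of points in which a meridional disk meets $\bL$ transversely. Hoste and Przytycki \cite{HP} conjectured that it equals the annular degree of the Kauffman bracket of $\bL$. Ren \cite{Ren} has recently found a counterexample.

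The bracket is categorified by annular Khovanov homology \cite{APS,Rob}, which we denote by $\AKh(\bL)=\bigoplus_k \AKh(\bL;k)$. Here $k$ is the annular grading, and we write $\deg\AKh(\bL)$ for the largest $k$ with $\AKh(\bL;k)\neq 0$. Grigsby and Wehrli \cite[Thm.~3.1]{GW2} identified the Khovanov homology of the tangle obtained by cutting $\bL$ along a meridional disk with a direct summand of $\AKh(\bL)$, and observed that this summand is zero if the intersection with the disk can be reduced. In other words,
\begin{equation}\label{eq:Upper}
\deg\AKh(\bL)\leq \wrap(\bL).
\end{equation}
The following conjecture, made by Grigsby in 2010 (see \cite[Conj.~1.2]{Mar}), is not affected by Ren's example.

\begin{conjecture}\label{conj:Grigsby}
Every annular link satisfies $\deg\AKh(\bL)=\wrap(\bL)$.
\end{conjecture}

The conjecture is known for adequately wrapped links \cite{HP}, for closures of string links \cite{GN}, for several families of satellites \cite{Mar}, and for a class of links containing the alternating ones \cite{DZ}. For a general link, lower bounds come from Floer homology, through the spectral sequences of \cite{Rob,GW2} and of \cite{Xie}. Let $x(\bL)$ be the minimum of $2g(S)+|S\cap\bL|$ over connected oriented surfaces $S\subset A\times I$ which are transverse to $\bL$ and bounded by a meridian of $A\times I$. Xie's spectral sequence, combined with a detection theorem of Xie and Zhang, gives:

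\begin{theorem}[\cite{Xie}, {\cite[Thm.~8.2]{XZ}}]\label{thm:XZ}
With coefficients in $\mathbb{C}$, and hence in $\Q$, we have $\AKh(\bL;x(\bL))\neq 0$.
\end{theorem}

The difficulty is that Floer homology cannot restrict its attention to disks. A link of arbitrarily large wrapping number can be disjoint from a meridional surface of genus one, and Martin \cite{Mar} shows that the bounds coming from instanton homology, from link Floer homology, and from the double-branched cover all remain bounded on such families. Cabling only widens the gap, since a surface which misses $\bL$ misses all of its cables.

Nevertheless, we show that every annular link has a cable for which Conjecture~\ref{conj:Grigsby} holds. We allow the components to be cabled by different amounts. If $w$ assigns a non-negative integer to each component $c$ of $\bL$, a \emph{$w$--cable} is obtained by replacing $c$ with $w(c)$ parallel copies, using any framing (Definition~\ref{defn:Cable}). Let $\wrap(\bL,w)$ be the minimum of $\sum_c w(c)\,|c\cap E|$ over meridional disks $E$.

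\begin{theoremMain}
Let $\bL\subset A\times I$ be a link, and let $w$ be an integral weight on $\bL$. There is an integer $r_0\geq 1$ such that, for every positive multiple $r$ of $r_0$, every $rw$--cable $\bL'$ of $\bL$ satisfies
\[\deg\AKh(\bL')=\wrap(\bL')=r\cdot\wrap(\bL,w).\]
\end{theoremMain}

We use rational coefficients throughout. By the universal coefficient theorem and \eqref{eq:Upper}, the same conclusion then holds over $\Z$ and over every field. Writing $\bL^{(r)}$ for any cable in which each component is replaced by $r$ copies, we obtain:

\begin{corollaryLimit}
For every annular link $\bL$,
\[\wrap(\bL)=\max_{r\geq1}\frac{\deg\AKh(\bL^{(r)})}{r}=\lim_{r\to\infty}\frac{\deg\AKh(\bL^{(r)})}{r}.\]
\end{corollaryLimit}

Ren \cite{Ren}, following a suggestion of Przytycki, asks whether the annular degrees of the colored Kauffman brackets detect the wrapping number. He notes that a positive answer would imply that the colored Jones polynomials detect the unknot. Corollary~\ref{cor:Limit} answers the categorified form of this question, much as \cite{GW1} did for unknot detection.

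We do not prove Conjecture~\ref{conj:Grigsby} itself, which would allow us to take $r_0=1$. However, Theorem~\ref{thm:Main} reduces it to a statement in which no disks appear. The conjecture is equivalent to the inequality $\deg\AKh(\bL^{(2)})\leq 2\deg\AKh(\bL)$ for all $\bL$ (Corollary~\ref{cor:Equiv}). The cabled statement is also strong enough for topological applications:

\begin{theoremRibbon}
If there is a ribbon concordance from $\bL_0$ to $\bL_1$ in $(A\times I)\times[0,1]$, then $\wrap(\bL_0)\leq\wrap(\bL_1)$.
\end{theoremRibbon}

The idea of the proof is to let the cabling multiplicities vary. Cut $\bL$ along a minimal disk to obtain a tangle. The weights on this tangle for which its two ends are minimal form a polyhedral cone. Martin's annular version \cite{Mar} of the Batson--Seed spectral sequence \cite{BS} shows that non-vanishing is preserved when weights are added, so only the extreme rays of the cone need to be considered. On an extreme ray, either at most two components survive, and Theorem~\ref{thm:XZ} applies, or a new disk has become minimal. In the second case we cut along the new disk, which allows the weights on its two sides to vary independently, and we repeat. Kneser's finiteness argument \cite{Kne} shows that the process stops.

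The closest earlier work is \cite[Sec.~4]{Mar}. There, link splitting is used to show that Conjecture~\ref{conj:Grigsby} passes from a link to its cables, and to verify it for cables of chain links with unequal multiplicities. What is new here is the repeated alternation of splitting and cutting, which removes all hypotheses on $\bL$.

\section{Annular Khovanov Homology of Cables}

Our aim in this section is the following result.

\begin{theorem}\label{thm:Main}
Let $\bL\subset A\times I$ be a link, and let $w$ be an integral weight on $\bL$. There is an integer $r_0\geq 1$ such that, for every positive multiple $r$ of $r_0$, every $rw$--cable $\bL'$ of $\bL$ satisfies
\[\deg\AKh(\bL')=\wrap(\bL')=r\cdot\wrap(\bL,w).\]
\end{theorem}

We will deduce it from the corresponding statement for tangles, Proposition~\ref{prop:Tangle}. Definitions are collected in Section~\ref{sec:Not}. Section~\ref{sec:Kh} contains the three properties of Khovanov homology that we need, and Section~\ref{sec:Disks} contains the two facts about disks. They are combined in Section~\ref{sec:Proof}.

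\subsection{Notation and Standard Definitions}\label{sec:Not}

\begin{notation}
We write $A$ for an oriented annulus, $D$ for an oriented disk, and $I$ for $[0,1]$. The disks $D\times\{1\}$ and $D\times\{0\}$ are the \emph{top} and \emph{bottom} of $D\times I$, and together they are its \emph{ends}. A \emph{meridional disk} in $A\times I$ is a properly imbedded disk with essential boundary.
\end{notation}

Recall that the Khovanov complex of a diagram in $A$ is generated by resolutions whose circles are labeled by $1$ or $X$. A homologically nontrivial circle contributes $+1$ to the $k$--grading if it is labeled $1$, and $-1$ if it is labeled $X$. Trivial circles contribute $0$. The merge and split maps do not increase $k$, and $\AKh$ is the homology with respect to the part of the differential which preserves $k$. See \cite{Rob} or \cite[Sec.~2.2]{GW2}.

\begin{definition}
A \emph{tangle} is a compact, properly imbedded $1$--manifold $T\subset D\times I$ whose boundary lies in the interiors of the ends. It may have closed components. It is \emph{$n$--balanced} if it meets each end in $n$ points.
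\end{definition}

If $T$ is $n$--balanced, with its endpoints in standard position, then identifying the ends produces an annular link $\widehat T$. We set
\[Kh^*(T):=\AKh(\widehat T;n).\]
This is the direct summand which appears in \cite[Thm.~3.1]{GW2}.

\begin{definition}\label{defn:Cable}
A \emph{weight} on a link or tangle is a function $w$ from its set of components to $\mathbb{R}_{\geq0}$. If $w$ is integral, a \emph{$w$--cable} is any link or tangle obtained by replacing each component $c$ with $w(c)$ disjoint sections of a tubular neighborhood $c\times D^2\to c$. Components of weight zero are deleted.
\end{definition}

Thus all framings are allowed, and the copies of a component may be braided with one another.

\begin{definition}
A \emph{horizontal disk} for a tangle $T$ is a properly imbedded disk $P\subset D\times I$, transverse to $T$, whose boundary is an essential curve in the interior of the annulus $\partial D\times I$. Its \emph{intersection vector} is
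\[\mathbf{i}(P):=\bigl(|P\cap c|\bigr)_c,\]
where $c$ ranges over the components of $T$. We write $\mathbf{i}_+$ and $\mathbf{i}_-$ for the intersection vectors of the top and the bottom. A weight $w$ on $T$ is \emph{disk-taut} if
\[w\cdot\mathbf{i}_+=w\cdot\mathbf{i}_-\leq w\cdot\mathbf{i}(P)\qquad\text{for every horizontal disk }P.\]
\end{definition}

A horizontal disk cuts $D\times I$ into two balls. We identify each of them with $D\times I$, preserving orientation, top, and bottom. A weight on $T$ induces weights on the two resulting tangles.

\subsection{Visible tangles}\label{sec:Kh}

The first property is the standard stacking formula (cf.\ \cite{GW3}). We include the proof, since we work over $\Q$.

\begin{lemma}\label{lem:Stack}
If $T$ is obtained by stacking two $n$--balanced tangles $T_1$ and $T_2$, then $Kh^*(T)\cong Kh^*(T_1)\otimes Kh^*(T_2)$. If $T$ is a braid, then $Kh^*(T)\cong\Q$.
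\end{lemma}

\begin{proof}
A resolution of $\widehat T$ meets the cutting arc in $n$ points. It therefore supports generators with $k=n$ only if it has $n$ nontrivial circles, each meeting the arc once. This happens exactly when the corresponding resolution of $T$ consists of $n$ arcs running from bottom to top, together with closed circles. Call such a resolution \emph{vertical}. The generators with $k=n$ are the labelings of the closed circles of vertical resolutions, since all of the nontrivial circles must be labeled $1$.

A saddle between two vertical resolutions cannot join two different arcs. Hence it does one of three things:
\begin{itemize}
\item it merges or splits closed circles, by the usual map;
\item it merges a closed circle into an arc, by $1\mapsto1$ and $X\mapsto0$; or
\item it splits off from an arc a closed circle labeled $X$.
\end{itemize}
A resolution of $T$ is vertical if and only if its restrictions to $T_1$ and $T_2$ are, and each closed circle then lies in $T_1$ or in $T_2$. So the complex for $T$ is the tensor product of those for $T_1$ and $T_2$. A braid has exactly one vertical resolution, and it has no closed circles.
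\end{proof}

\begin{definition}
A balanced tangle $T$ is \emph{visible} if $Kh^*(T)\neq0$.
\end{definition}

By Lemma~\ref{lem:Stack}, visibility is unchanged by adding braids at the ends. It therefore does not depend on how the endpoints are moved into standard position, nor on how a ball with a specified top and bottom is identified with $D\times I$.

The second property comes from link splitting. We use Martin's theorem over $\Q$, with the Batson--Seed parameter equal to $0$ on one sublink and $1$ on the other.

\begin{theorem}[{\cite[Thm.~3.1]{Mar}}]\label{thm:Martin}
Let an annular link be the union of disjoint sublinks $\bL'$ and $\bL''$. There is a spectral sequence, preserving the $k$--grading, from $\AKh(\bL'\cup\bL'')$ to the annular Khovanov homology $\AKh(\bL')\otimes\AKh(\bL'')$ of their split union. In particular,
\[\deg\AKh(\bL'\cup\bL'')\geq\deg\AKh(\bL')+\deg\AKh(\bL'').\]
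\end{theorem}

\begin{lemma}\label{lem:Split}
If the components of a tangle $T$ can be partitioned into two visible tangles $T'$ and $T''$, then $T$ is visible.
\end{lemma}

\begin{proof}
Say $T'$ is $n'$--balanced and $T''$ is $n''$--balanced. After adding braids, we may assume that $T'$ occupies the first $n'$ endpoints at each end. Then $\widehat T=\widehat{T'}\cup\widehat{T''}$, and Theorem~\ref{thm:Martin} gives $\AKh(\widehat T;n'+n'')\neq0$.
\end{proof}

The third property is the only place where Floer homology enters the proof of Theorem~\ref{thm:Main}.

\begin{lemma}\label{lem:Base}
Let $T$ be an $n$--balanced tangle with $n\leq2$. If every horizontal disk meets $T$ in at least $n$ points, then $T$ is visible.
\end{lemma}

\begin{proof}
We first claim that $\wrap(\widehat T)=n$. The wrapping number is at most $n$ and is congruent to $n$ modulo $2$. So we need only rule out the case in which $n=2$ and some meridional disk $E$ misses $\widehat T$.

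Let $D_0$ be the meridional disk formed by the identified ends. Choose $E$ transverse to $D_0$, with $\partial E\cap\partial D_0=\emptyset$, and with as few circles of intersection as possible. If there are none, then $E$ is a horizontal disk missing $T$, a contradiction. Otherwise, let $\Delta\subset E$ be an innermost disk, and let $\Delta'\subset D_0$ be the disk with the same boundary. The sphere $\Delta\cup\Delta'$ separates, so $\Delta'$ contains either both points of $\widehat T\cap D_0$ or neither. If it contains both, then pushing $(D_0-\Delta')\cup\Delta$ off $D_0$ gives a horizontal disk missing $T$. If it contains neither, then surgering $E$ along an innermost disk in $\Delta'$ reduces the number of circles. Either way we have a contradiction, which proves the claim.

A meridional surface $S$ with $2g(S)+|S\cap\widehat T|<n\leq2$ would be a disk. Hence $x(\widehat T)=n$, and Theorem~\ref{thm:XZ} applies.
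\end{proof}

We now restate the first two properties in terms of weights.

\begin{definition}
An integral weight $w$ on a tangle $T$ is \emph{visible} if $w\cdot\mathbf{i}_+=w\cdot\mathbf{i}_-$ and every $w$--cable of $T$ is visible. A rational weight $w$ is \emph{stably visible} if $rw$ is integral and visible for some integer $r\geq1$.
\end{definition}

The zero weight is visible, since the empty tangle has homology $\Q$.

\begin{lemma}\label{lem:Weights}
Let $T$ be a tangle.
\begin{enumerate}
\item A sum of visible weights is visible. A non-negative rational combination of stably visible weights is stably visible.
\item Let $w$ be a rational weight and $P$ a horizontal disk with $w\cdot\mathbf{i}_+=w\cdot\mathbf{i}(P)=w\cdot\mathbf{i}_-$. If the weights induced on the two sides of $P$ are stably visible, then so is $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $(w+w')$--cable is the union of a $w$--cable and a $w'$--cable, so the first sentence of (1) follows from Lemma~\ref{lem:Split}. In particular, positive integer multiples of a visible weight are visible. The second sentence follows by passing to a common multiple.

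For (2), use (1) to choose a single $r$ for which $rw$ is visible on both sides of $P$. After an isotopy, the tubular neighborhood containing a given $rw$--cable meets $P$ in fibers. The cable is then obtained by stacking $rw$--cables of the two sides. Both are $n$--balanced, with $n=rw\cdot\mathbf{i}(P)$, so Lemma~\ref{lem:Stack} applies.
\end{proof}

\subsection{Normal horizontal disks}\label{sec:Disks}

Fix a tangle $T$, and fix a triangulation of $D\times I$ in which $T$ and the two ends are subcomplexes. Let $t$ be the number of tetrahedra. Recall that a surface is \emph{normal} if it meets each tetrahedron in disjoint triangles and quadrilaterals.

Our induction will both cut and delete strands, and the disks it uses will be minimal for different weights. To control this, we keep the triangulation fixed throughout and record deletions by setting weights equal to zero.

\begin{definition}
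A \emph{slab} is the closed region $W\subset D\times I$ between two disjoint disks, each of which is either a normal horizontal disk or an end of $D\times I$. These two disks are the \emph{ends} of $W$. We regard $T_W:=T\cap W$ as a tangle in $W\cong D\times I$. The slab is \emph{trivial} if every component of $T_W$ is an arc joining its two ends.
\end{definition}

A \emph{subdivision} of $W$ is a decomposition into slabs by a finite, possibly empty, family of disjoint normal horizontal disks in $W$ which miss its ends. The next lemma is Kneser's argument \cite{Kne}.

\begin{lemma}\label{lem:Kneser}
A subdivision of a slab contains at most $6t$ nontrivial slabs.
\end{lemma}

\begin{proof}
Cut each tetrahedron along the subdividing disks and along those ends of $W$ which are normal disks. All but at most six of the resulting pieces lie between two parallel triangles or two parallel quadrilaterals. So all but at most $6t$ slabs of the subdivision are made entirely of such pieces.

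A slab of this kind contains no vertex. It is an interval bundle whose horizontal boundary consists of its two ends, and it meets the $1$--skeleton in fibers. Since the horizontal boundary is disconnected, every fiber joins the two ends. As $T$ lies in the $1$--skeleton, the slab is trivial.
\end{proof}

Let $\kappa(W)$ be the largest number of nontrivial slabs in a subdivision of $W$. If a normal horizontal disk divides $W$ into $W_1$ and $W_2$, then $\kappa(W)\geq\kappa(W_1)+\kappa(W_2)$. A nontrivial slab has $\kappa\geq1$. Therefore
\begin{equation}\label{eq:Kappa}
W_1\text{ and }W_2\text{ both nontrivial}\quad\Longrightarrow\quad\kappa(W_1),\,\kappa(W_2)<\kappa(W).
\end{equation}

We also need the usual normalization procedure. We check that it can be carried out inside a slab without increasing any coordinate of the intersection vector.

\begin{lemma}\label{lem:Normal}
Let $P$ be a horizontal disk for the tangle $T_W$ in a slab $W$. There is a normal horizontal disk $P'\subset W$, missing the ends of $W$, such that $|P'\cap c|\leq|P\cap c|$ for every component $c$ of $T_W$.
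\end{lemma}

\begin{proof}
Consider the horizontal disks in $W$ which satisfy these inequalities and are in general position with respect to the triangulation. Among them, choose $P'$ to minimize first the number of intersections with the $1$--skeleton, and then the total number of components of intersection with the faces. None of the modifications below creates a new point of intersection with the $1$--skeleton, so they all preserve the inequalities.

Suppose $P'$ meets a face in a circle. An innermost such circle bounds a disk in the face. This disk misses the ends of $W$, because a normal surface meets a face only in arcs. Compressing $P'$ along it and discarding the resulting sphere contradicts minimality.

The ends of $W$ cut each tetrahedron into balls. Suppose $P'$ meets one of these balls in a surface which is not a union of disks. That surface is then compressible in the ball. Compress, and discard the resulting sphere. The sphere meets the $2$--skeleton, since the compressing curve was essential in the surface. This again contradicts minimality.

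Thus $P'$, together with the normal ends of $W$, meets each tetrahedron in disjoint disks. Suppose one of these disks meets an edge $e$ of the tetrahedron more than once. Among pairs of points of $e$ lying on a common disk, choose a closest pair, bounding a segment $s\subset e$. Each disk separates the tetrahedron, so any other disk meeting $s$ would meet it twice. Hence the interior of $s$ misses all of the disks. The disk containing $\partial s$ is not normal, so it is part of $P'$. The segment $s$ and an arc in this disk together bound a disk $\Delta$ in the tetrahedron, which misses the ends of $W$ and has interior disjoint from $P'$.

If $e$ is an interior edge, push $P'$ across $\Delta$. If $e\subset\partial D\times I$, boundary-compress $P'$ along $\Delta$. This produces two disks, one of which has essential boundary in $\partial D\times I$, and we keep that one. In both cases we obtain a horizontal disk in $W$ with fewer intersections with the $1$--skeleton, a contradiction.

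So $P'$ meets each tetrahedron in disks whose boundaries meet the $1$--skeleton and cross each edge at most once. These are normal triangles and quadrilaterals.
\end{proof}

\subsection{The cone of disk-taut weights}\label{sec:Proof}

\begin{lemma}\label{lem:Cone}
The disk-taut weights on a tangle form a rational polyhedral cone. More precisely, there are horizontal disks $P_1,\dots,P_s$ such that this cone is defined by
\begin{equation}\label{eq:Cone}
w\geq0,\qquad w\cdot\mathbf{i}_+=w\cdot\mathbf{i}_-,\qquad w\cdot\mathbf{i}(P_j)\geq w\cdot\mathbf{i}_+\quad(1\leq j\leq s).
\end{equation}
\end{lemma}

\begin{proof}
The intersection vectors of horizontal disks form a subset of $\Z_{\geq0}^m$, where $m$ is the number of components. By Dickson's lemma, this subset has finitely many minimal elements for the coordinatewise order. Choose disks $P_j$ realizing them. For $w\geq0$, the inequalities for the $P_j$ imply all of the others.
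\end{proof}

\begin{proposition}\label{prop:Tangle}
Every rational disk-taut weight on a tangle $T$ is stably visible.
\end{proposition}

\begin{proof}
Fix a triangulation as in Section~\ref{sec:Disks}. We prove the statement for the tangles $T_W$, for all slabs $W$, by strong induction on $\kappa(W)$. The proposition is the case $W=D\times I$.

Fix $W$, and let $C$ be the cone of disk-taut weights on $T_W$. All intersection vectors below are taken with respect to the components of $T_W$. By Lemma~\ref{lem:Cone}, $C$ is a rational polyhedral cone containing no line. Each of its rational points is therefore a non-negative rational combination of rational generators of its extreme rays. By Lemma~\ref{lem:Weights}(1), it suffices to treat a rational weight $w$ which spans an extreme ray.

Let $T'$ be the union of the components of $T_W$ on which $w$ is positive. For a vector $\mathbf{v}$, let $\mathbf{v}|_{T'}$ denote its restriction to these components. Call a horizontal disk $P\subset W$ \emph{tight} if $w\cdot\mathbf{i}(P)=w\cdot\mathbf{i}_+$.

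\medskip
\noindent\textbf{Case 1: Some tight disk $P$ has $\mathbf{i}(P)|_{T'}$ different from both $\mathbf{i}_+|_{T'}$ and $\mathbf{i}_-|_{T'}$.}

Let $P'$ be the normal disk given by Lemma~\ref{lem:Normal}. Since $w$ is disk-taut,
\[w\cdot\mathbf{i}_+\leq w\cdot\mathbf{i}(P')\leq w\cdot\mathbf{i}(P)=w\cdot\mathbf{i}_+.\]
So $P'$ is tight. Moreover $\mathbf{i}(P')\leq\mathbf{i}(P)$ coordinatewise and $w$ is positive on $T'$, so $\mathbf{i}(P')|_{T'}=\mathbf{i}(P)|_{T'}$.

The disk $P'$ divides $W$ into slabs $W_1$ and $W_2$. If one of them were trivial, its arcs would match the points of $T_W\cap P'$ with the points of $T_W$ on one end of $W$, with matched points lying on the same component. Then $\mathbf{i}(P')$ would equal $\mathbf{i}_+$ or $\mathbf{i}_-$, contrary to assumption. So both slabs are nontrivial, and $\kappa(W_1),\kappa(W_2)<\kappa(W)$ by \eqref{eq:Kappa}.

The weight induced by $w$ on $T_{W_j}$ is disk-taut. Indeed, both ends of $W_j$ have total weight $w\cdot\mathbf{i}_+$, and a horizontal disk in $W_j$ is also one in $W$. By induction, both induced weights are stably visible. By Lemma~\ref{lem:Weights}(2), so is $w$.

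\medskip
\noindent\textbf{Case 2: Every tight disk $P$ has $\mathbf{i}(P)|_{T'}$ equal to $\mathbf{i}_+|_{T'}$ or to $\mathbf{i}_-|_{T'}$.}

Let $U$ be the space of real vectors $u$ which are supported on the components of $T'$ and satisfy $u\cdot\mathbf{i}_+=u\cdot\mathbf{i}_-$. Every condition in \eqref{eq:Cone} which is an equality at $w$ is an equality on all of $U$. There are only finitely many other conditions. Hence, for each $u\in U$, we have $w\pm\epsilon u\in C$ for small $\epsilon>0$. Since $w$ spans an extreme ray, $U$ is one-dimensional.

Now $U$ is defined by a single linear equation, so $T'$ has at most two components. The coordinate of $\mathbf{i}_+-\mathbf{i}_-$ at a component is $2$ if both of its endpoints are on the top, $-2$ if both are on the bottom, and $0$ otherwise. There are two possibilities.
\begin{itemize}
\item $T'$ has one component. Then $w\in U$ forces this component to be closed, or to be an arc joining the two ends.
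\item $T'$ has two components. Then $(\mathbf{i}_+-\mathbf{i}_-)|_{T'}$ is nonzero and is orthogonal to the positive vector $w|_{T'}$. So one component has both endpoints on the top, the other has both endpoints on the bottom, and their weights are equal.
\end{itemize}
In either case $T'$ is $n$--balanced with $n\leq2$, and $w$ is a positive multiple of the weight $w_0$ which is $1$ on $T'$ and $0$ elsewhere. Since $w_0$ is disk-taut, every horizontal disk meets $T'$ in at least $n$ points. By Lemma~\ref{lem:Base}, $T'$ is visible. Every $w_0$--cable is isotopic to $T'$, so $w_0$ is visible and $w$ is stably visible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Choose a meridional disk $E$ realizing $\wrap(\bL,w)$. After an isotopy, $E=\lambda\times I$ for a radial arc $\lambda\subset A$. Let $T$ be the tangle obtained by cutting along $E$. A horizontal disk for $T$ is a meridional disk for $\bL$, so the weight on $T$ induced by $w$ is disk-taut. By Proposition~\ref{prop:Tangle} and Lemma~\ref{lem:Weights}(1), there is an $r_0$ such that $rw$ is a visible weight on $T$ whenever $r_0$ divides $r$.

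Let $\bL'$ be an $rw$--cable of $\bL$. We may assume that the tubular neighborhood containing it meets $E$ in fibers. Then $\bL'$ meets $E$ in $n=r\cdot\wrap(\bL,w)$ points, and cutting along $E$ turns $\bL'$ into an $rw$--cable of $T$. This cable is visible, so $\AKh(\bL';n)\neq0$. Together with \eqref{eq:Upper}, this gives
\[n\leq\deg\AKh(\bL')\leq\wrap(\bL')\leq n.\qedhere\]
\end{proof}

\begin{remark}
The factor $r_0$ has a single source. An integral point of the cone $C$ need not be a sum of integral points on its extreme rays, and so denominators must be cleared at each stage of the induction. This is the step which prevents the argument from proving Conjecture~\ref{conj:Grigsby}.
\end{remark}

\section{Consequences for annular links}

We finish with some applications, and with an example showing that the argument does not apply to the Kauffman bracket. As before, $\bL^{(r)}$ denotes any cable of $\bL$ for the constant weight $r$.

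\begin{corollary}\label{cor:Limit}
For every annular link $\bL$,
\[\wrap(\bL)=\max_{r\geq1}\frac{\deg\AKh(\bL^{(r)})}{r}=\lim_{r\to\infty}\frac{\deg\AKh(\bL^{(r)})}{r}.\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:Main} with $w=1$, and write $r=qr_0+s$ with $0\leq s<r_0$. An $r$--cable is the union of a $qr_0$--cable and an $s$--cable. The homology of the latter has non-negative degree, by Theorem~\ref{thm:XZ}. Theorem~\ref{thm:Martin} and \eqref{eq:Upper} now give
\[(r-s)\wrap(\bL)\leq\deg\AKh(\bL^{(r)})\leq r\wrap(\bL).\qedhere\]
\end{proof}

For a knot, the cables may be taken to be connected.

\begin{corollary}\label{cor:Knots}
For every annular knot $K$ there is an $r_0\geq 1$ with the following property. If $r_0$ divides $r$, and $K'$ is a satellite of $K$ whose pattern is a closed $r$--braid, then
\[\deg\AKh(K')=\wrap(K')=r\cdot\wrap(K).\]
\end{corollary}

\begin{proof}
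If $\wrap(K)=0$, all three numbers are zero. Otherwise, cutting $K$ along a minimal meridional disk gives a tangle $T$ all of whose components are arcs. Over an arc, a closed braid is a union of $r$ sections. So the same disk cuts $K'$ into an $r$--cable of $T$, and we conclude as in the proof of Theorem~\ref{thm:Main}.
\end{proof}

\begin{remark}
Khovanov's categorification \cite{Kho} of the $r$--colored Jones polynomial of a framed knot is a complex built from the homologies of the cables $K^{(r-2j)}$, in which $K^{(r)}$ occurs once. Carry out this construction with $\AKh$, and suppose that $\wrap(K)>0$. By \eqref{eq:Upper}, the terms with $j>0$ vanish in $k$--grading $r\cdot\wrap(K)$. So the $r$--colored annular Khovanov homology of $K$ also has degree $r\cdot\wrap(K)$ whenever $r_0$ divides $r$.
\end{remark}

\begin{corollary}\label{cor:Equiv}
Conjecture~\ref{conj:Grigsby} holds if and only if every annular link $\bL$ has a $2$--cable satisfying $\deg\AKh(\bL^{(2)})\leq2\deg\AKh(\bL)$.
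\end{corollary}

\begin{proof}
The conjecture implies the inequality, because $\deg\AKh(\bL^{(2)})\leq2\wrap(\bL)$. Conversely, iterating the inequality produces cables with $\deg\AKh(\bL^{(2^j)})\leq2^j\deg\AKh(\bL)$ for all $j$. Corollary~\ref{cor:Limit} then gives $\wrap(\bL)\leq\deg\AKh(\bL)$.
\end{proof}

A \emph{ribbon concordance} from $\bL_0$ to $\bL_1$ is a disjoint union of smooth annuli in $(A\times I)\times[0,1]$, with boundary $(\bL_0\times\{0\})\cup(\bL_1\times\{1\})$, such that each annulus meets both links and the projection to $[0,1]$ is a Morse function with no interior local maxima.

\begin{theorem}\label{thm:Ribbon}
If there is a ribbon concordance from $\bL_0$ to $\bL_1$ in $(A\times I)\times[0,1]$, then $\wrap(\bL_0)\leq\wrap(\bL_1)$.
\end{theorem}

\begin{proof}
We first check that the argument of Levine and Zemke \cite{LZ} gives an injection $\AKh(\bL_0)\to\AKh(\bL_1)$ which preserves $k$.

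Up to isotopy, $\bL_1$ is obtained by attaching $s$ disjoint bands to a link $J$, where $J$ is the union of $\bL_0$ and $s$ small split unknots. The components of $J$ and the bands are the vertices and edges of a forest, and each tree of this forest contains exactly one component of $\bL_0$. Choose a diagram of $J$ in which every band is a planar saddle. Let $S\colon\AKh(J)\to\AKh(\bL_1)$ be the composite of the saddle maps, and let $S'$ be the composite of the reversed saddle maps.

For a point $p$ on the diagram, let $X_p$ be the $k$--preserving part of multiplication by $X$ at $p$. A saddle followed by its reverse is $X_p+X_q$, where $p$ and $q$ are the feet of the band. Hence
\[S'S=\prod_{j=1}^s(X_{p_j}+X_{q_j}).\]
On homology, $X_p$ depends up to sign only on the component containing $p$. This is because the usual homotopy which moves $p$ through a crossing is a saddle map, and so does not increase $k$. It follows that $X_p$ commutes up to sign with the isomorphisms induced by isotopy, since $p$ can be moved away from each Reidemeister move.

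We may therefore compute in
\[\AKh(J)\cong\AKh(\bL_0)\otimes\Q[X_1,\dots,X_s]/(X_1^2,\dots,X_s^2),\]
where $X_i$ acts on the $i$th unknot. There is exactly one bijection which assigns to each edge of the forest a new unknot at one of its ends. So the coefficient of $X_1\cdots X_s$ in $S'S(y\otimes1)$ is $\pm y$, and the map $y\mapsto S(y\otimes1)$ is injective.

Now $r$ small parallel push-offs of the given concordance form a ribbon concordance from an $r$--cable of $\bL_0$ to an $r$--cable of $\bL_1$. Choosing $r$ as in Theorem~\ref{thm:Main} for $\bL_0$, we obtain
\[r\wrap(\bL_0)=\deg\AKh(\bL_0^{(r)})\leq\deg\AKh(\bL_1^{(r)})\leq r\wrap(\bL_1).\qedhere\]
\end{proof}

Finally, Theorem~\ref{thm:Martin} has no counterpart for the Kauffman bracket, since adding a component can lower the annular degree. The identity used below was suggested by the tangle identities of Eliahou, Kauffman, and Thistlethwaite \cite{EKT}.

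\begin{example}
Write $a$ for the bracket variable, $\delta=-a^2-a^{-2}$ for the value of a trivial circle, and $z$ for the core of the annulus. The bracket of a $2$--balanced tangle has the form $x\cdot\mathbf{1}+y\cdot\mathbf{e}$, where $\mathbf{1}$ is the identity tangle and $\mathbf{e}$ is the other crossingless tangle. Record it by the pair $[x,\,x+\delta y]$, so that stacking multiplies pairs coordinatewise.

For the crossing $\sigma=a\mathbf{1}+a^{-1}\mathbf{e}$ we have $\sigma^3=a^3\mathbf{1}+c\,\mathbf{e}$, where
\[c=a-a^{-3}+a^{-7},\qquad c\delta=-a^3-a^{-9}.\]
Let $R$ be $\sigma^3$ rotated through a right angle. Its pair is $[c,\,c+\delta a^3]$, and the pair of $\sigma^{-3}$ is $[a^{-3},\,-a^9]$.

An unknotted ring encircling two vertical strands has pair $[-a^6-a^{-6},\,\delta]$. Replace the ring by its satellite with pattern the closure of $\sigma^3$, whose annular bracket is $a^3z^2+c\delta$. The resulting tangle $Y$ has pair $[a^{15}+a^3,\,\delta(c+\delta a^3)]$. Multiplying, we find
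\[\langle Y\sigma^{-3}\rangle=-a^9\delta\,\langle R\rangle.\]
Now add, at the side of $Y\sigma^{-3}$, the three crossings which would untwist $R$, and call the result $T$. Then $\langle T\rangle=-a^9\delta\,\mathbf{e}$, so the bracket of $\widehat T$ has annular degree $0$.

On the other hand, if the ring is deleted from $T$, the coefficient of $\mathbf{1}$ becomes
\[\delta a^{-3}\bar c+a^{-6}+\bar c^{\,2}=\bar c^{\,2}-a^6\neq0,\]
where $\bar c(a)=c(a^{-1})$. Thus $\widehat T$ has a sublink whose bracket has annular degree $2$, and so $\wrap(\widehat T)=2$. In the same way, $j$ concentric copies of $\widehat T$ have wrapping number $2j$ and a bracket of annular degree $0$. By Theorem~\ref{thm:Martin}, their annular Khovanov homology has degree $2j$.
\end{example}

\end{document}
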